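\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\res}{res}

\title{Cartesian squares of 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We determine when two closed orientable 3-manifolds have homeomorphic Cartesian squares, which settles Ulam's problem for this class of spaces. The square of a non-trivial connected sum determines its diffeomorphism type if some summand is aspherical, and determines exactly its homotopy type otherwise. More generally, we classify all products of non-prime 3-manifolds up to homeomorphism and diffeomorphism.
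\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In 1933, Ulam asked whether spaces with homeomorphic Cartesian squares must be homeomorphic \cite{Ulam}. Fox found counterexamples among compact 4-manifolds with boundary \cite{Fox}. There are none among closed surfaces, but Kwasik and Schultz showed that the answer is already negative in dimension three: any two 3-dimensional lens spaces with isomorphic fundamental groups have diffeomorphic squares \cite[Theorem A]{KS:squares}.

This leaves the problem of deciding \emph{which} 3-manifolds have the same square. Much is known about related questions. The $G$-signature theorem shows that a circle factor can be cancelled from a product with a lens space \cite{AS}, while this fails for certain Seifert manifolds \cite{CR}. Products of geometric 3-manifolds with spheres are classified in \cite{KR}, and further results on powers and products appear in \cite{KS:toral,KS:decomp}. Connected sums lie largely outside the scope of these results.

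Here we solve the problem for all closed orientable 3-manifolds. Throughout, a `3-manifold' is closed, connected and orientable. We write $\simeq$ for homotopy equivalence and $\cong$ for diffeomorphism, with no condition on orientations unless one is stated. A 3-manifold is \emph{composite} if it is a non-trivial connected sum, and $T(\varphi)$ denotes the mapping torus of $\varphi$.

\begin{theorem}\label{thm:squares}
Let $M$ and $N$ be 3-manifolds. Then $M \times M$ is homeomorphic to $N \times N$ if and only if $M \cong N$ or one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item $M$ and $N$ are lens spaces with isomorphic fundamental groups.
\item $M \cong T(\varphi)$ and $N \cong T(\varphi^k) \cong T(\varphi^\ell)$, where $\varphi$ is an orientation-preserving diffeomorphism of a closed orientable surface, of finite order $d$, and $k\ell \equiv 1 \bmod d$.
\item $M$ and $N$ are composite, have no aspherical prime summand, and are homotopy equivalent.
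\end{enumerate}
In all of these cases the squares are diffeomorphic.
\end{theorem}

For example, the squares of $L(7,1) \# Y$ and $L(7,2) \# Y$ are parallelizable and simple homotopy equivalent for every $Y$. They are diffeomorphic when $Y$ is the Poincar\'e sphere $\Sigma(2,3,5)$, but they are not homeomorphic when $Y = \Sigma(2,3,7)$.

The examples in (i) are those of Kwasik--Schultz, whose theorem we quote. The mechanism behind (ii) is also known, being the one in \cite{CR}; see also \cite{KR,KS:decomp}. What is new is the composite case, and with it the completeness of the list. That case follows from a classification of arbitrary products.

\begin{theorem}\label{thm:products}
Let $M_1, \dots, M_n$ and $N_1, \dots, N_n$ be composite 3-manifolds, with $n \ge 2$. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $\prod M_i$ and $\prod N_i$ are homeomorphic.
\item $\prod M_i$ and $\prod N_i$ are diffeomorphic.
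\item After reordering the $N_i$, we have $M_i \simeq N_i$ for all $i$, and $M_i \cong N_i$ whenever every $M_j$ with $j \ne i$ has an aspherical prime summand.
\end{enumerate}
\end{theorem}

The diffeomorphisms are supplied by the next statement, in which no manifold is assumed to be composite.

\begin{theorem}\label{thm:flex}
Let $Z$ be a 3-manifold with no aspherical prime summand.\footnote{Equivalently, $Z$ admits a metric of positive scalar curvature. We will not use this.} If $M$ and $N$ are homotopy equivalent 3-manifolds, then $M \times Z \cong N \times Z$.
\end{theorem}

Homotopy equivalent 3-manifolds differ only in their lens space summands. In Section 2 we recover these summands from the $\rho$-invariant, using its additivity and its Fourier transform. The issue is then whether a product $M \times Z$ remembers the $\rho$-invariant of $M$.

In Section 3 we show that it does when $Z$ dominates a product of aspherical 3-manifolds. This is in the spirit of the higher $\rho$-invariants of \cite{Weinberger} and their product formulas \cite{Zenobi}. The extra difficulty is that a homeomorphism need not be homotopic to a product of maps, and the twisted homology of a connected sum need not vanish. We deal with this by factoring the homeomorphism, up to homotopy, into two shears.

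In Section 4 we prove Theorem \ref{thm:flex} by surgery. The delicate case occurs when $\pi_1 Z$ contains a quaternion group $Q$; products with $S^3/Q$ are known to carry unexpected surgery obstructions \cite{CS}. We rewrite such a product as a \emph{twisted} product, a trick which goes back to Metzler \cite{Metzler}. This concentrates the obstruction near three circles, where the fundamental groups are abelian and the congruence subgroup property applies. Theorems \ref{thm:squares} and \ref{thm:products} are deduced in Section 5.

\section{Recovering factors and summands}
We use the following consequences of geometrization, for which see \cite{AFW}. A prime 3-manifold is $S^1 \times S^2$, spherical, or aspherical. Prime 3-manifolds with isomorphic fundamental groups are diffeomorphic unless they are lens spaces, and in the aspherical case every isomorphism is induced by a diffeomorphism. A 3-manifold is composite exactly when its fundamental group is a non-trivial free product.

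\subsection{Direct factors}

\begin{definition}
A group is \textbf{atomic} if it is non-trivial, has trivial center, and is not the direct product of two non-trivial subgroups.
\end{definition}

Non-trivial free products are atomic, by the theorem of Baer and Levi. The following lemma is standard.

\begin{lemma}\label{lem:atomic}
If $G_1, \dots, G_n$ are atomic and $G'_1, \dots, G'_n$ are non-trivial, then every isomorphism $\prod G_i \to \prod G'_i$ is, after reordering, a product of isomorphisms $G_i \to G'_i$.
\end{lemma}
\begin{proof}
Identify the two products, and write $g \in G_i$ as $g'_1 \cdots g'_n$ with $g'_j \in G'_j$. Anything which commutes with $g$ commutes with each $g'_j$. So $g'_j$ centralizes $G_k$ for all $k \ne i$, and hence lies in $G_i$. It follows that $G_i = \prod_j (G_i \cap G'_j)$, so $G_i$ is contained in a single $G'_j$. Each $G'_j$ is then the product of the $G_i$ it contains. It contains at least one, and therefore exactly one.
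\end{proof}

\begin{lemma}\label{lem:factors}
Let $h: \prod_{i=1}^n M_i \to \prod_{i=1}^n N_i$ be a homotopy equivalence between products of composite 3-manifolds, and let $h_{ji}: M_i \to N_j$ be obtained by restricting and projecting. After reordering the $N_i$, each $h_{ii}$ is a homotopy equivalence, and $h_{ji}$ is trivial on $\pi_1$ for $j \ne i$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:atomic} we may assume $h$ is diagonal on $\pi_1$.

If $N$ is composite, then $\pi_1 N$ fixes no nonzero element of $\pi_2 N$. Indeed, $\pi_2 N \cong H^1_c(\widetilde N)$ is the group of continuous integer-valued functions on the space of ends of $\pi_1 N$, modulo constants. The representative of an invariant class which has minimum zero is an invariant function. It is constant, because every orbit of a non-trivial free product on its space of ends is dense.

For $j \ne i$, the group $\pi_1 M_j$ acts trivially on the summand $\pi_2 M_i$ and maps onto $\pi_1 N_j$. So $h_{ji}$ vanishes on $\pi_2$, and $h_{ii}$ is an isomorphism on both $\pi_1$ and $\pi_2$. The universal covers are open 3-manifolds, with no homology above degree two, so $h_{ii}$ is a homotopy equivalence by the theorems of Hurewicz and Whitehead.
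\end{proof}

\subsection{Prime summands}
Next we recall how much of the prime decomposition is visible in the homotopy type.

\begin{lemma}\label{lem:summands}
Let $f: M \to N$ be a degree one homotopy equivalence of oriented 3-manifolds. Then $M$ and $N$ have the same number of $S^1 \times S^2$ summands, and their other prime summands $P_i$ and $P'_i$ can be indexed so that $f_*$ carries $\pi_1 P_i$ onto a conjugate of $\pi_1 P'_i$. There is a degree one homotopy equivalence $P_i \to P'_i$, and unless these are lens spaces, there is an orientation-preserving diffeomorphism.
\end{lemma}
\begin{proof}
The first claim is the uniqueness of free product decompositions. Composing $f_*$ with the retraction onto $\pi_1 P'_i$ gives an isomorphism $\alpha_i: \pi_1 P_i \to \pi_1 P'_i$. Since $[M] = \sum [P_i]$ in $H_3(\pi_1 M) = \bigoplus H_3(\pi_1 P_i)$, the map $\alpha_i$ sends $[P_i]$ to $[P'_i]$. This settles the aspherical case. In the spherical case, $\alpha_i$ is induced by a map of degree $1$ modulo $|\pi_1 P_i|$. Changing this map on a ball, we obtain one of degree $1$, which is a homotopy equivalence.

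If $\pi_1 P_i$ is finite and non-cyclic, then $P_i \cong P'_i$ and $|\pi_1 P_i|$ is divisible by $4$. The degree of a self-homotopy equivalence of a spherical 3-manifold is a square modulo the order of its fundamental group \cite{HKWZ}, so here it cannot be $-1$. Thus the diffeomorphism preserves orientation.
\end{proof}

\subsection{The Fourier transform of the $\rho$-invariant}
Let $M$ be an oriented 3-manifold and $\lambda: \pi_1 M \to S^1$ a character of finite order. The invariant $\rho(M, \lambda)$ of \cite{APS} vanishes when $\lambda$ is trivial, and satisfies
\begin{equation}\label{eq:APS}
\rho(\partial W, \lambda) = \sign(W) - \sign_\lambda(W)
\end{equation}
for any compact oriented 4-manifold $W$ over which the flat line bundle $\lambda$ is defined. In particular, $\rho$ is additive under connected sum and vanishes identically on $S^1 \times S^2$.

That $\rho$ classifies lens spaces is due to Atiyah--Bott and Milnor \cite{AB}. The short argument below follows \cite{ME}, where Fourier transforms are used to recover lens space summands from another additive invariant, the $d$-invariant.

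\begin{proposition}\label{prop:rho}
Let $f: M \to N$ be a degree one homotopy equivalence of oriented 3-manifolds. If $\rho(M, \lambda f_*) = \rho(N, \lambda)$ for all finite order characters $\lambda$ of $\pi_1 N$, then $M$ and $N$ are oriented diffeomorphic.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:summands} we need only consider a pair of corresponding lens space summands $P_i$ and $P'_i$. Use $\alpha_i$ to identify both fundamental groups with the group $\mu_p$ of $p$th roots of unity; we may assume $p > 2$. Then $P_i$ and $P'_i$ are the quotients of $S^3 \subset \C^2$ by actions of $\mu_p$ with weights $(a,b)$ and $(c,d)$, all prime to $p$.

Extend a character $\lambda$ of $\mu_p$ to $\pi_1 N$ using the retraction. Its pullback is trivial on every other $P_j$, so additivity gives $\rho(P_i, \lambda) = \rho(P'_i, \lambda)$. By \cite[Proposition 2.12]{APS}, up to a universal sign we have
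$$\rho(P_i, \lambda) = \frac 1p \sum_{1 \ne \zeta \in \mu_p} \big(\lambda(\zeta) - 1\big) F_{a,b}(\zeta), \qquad F_{a,b}(\zeta) = \frac{(1+\zeta^a)(1+\zeta^b)}{(1-\zeta^a)(1-\zeta^b)}.$$
Taking the Fourier transform in $\lambda$ gives $F_{a,b}(\zeta) = F_{c,d}(\zeta)$ for $\zeta \ne 1$. On clearing denominators, this becomes
$$(\zeta^a + \zeta^b)(1 + \zeta^{c+d}) = (\zeta^c + \zeta^d)(1 + \zeta^{a+b}),$$
which also holds at $\zeta = 1$. Transforming back, we get an equality of multisets in $\Z/p$,
$$\{a,\; b,\; a+c+d,\; b+c+d\} = \{c,\; d,\; a+b+c,\; a+b+d\}.$$
After possibly swapping $c$ and $d$, either $a = c$ or $a = a+b+c$. In the first case, cancelling leaves $\{b, 2a+d\} = \{d, 2a+b\}$, so $b = d$ because $2a \ne 0$. In the second case $c = -b$, and cancelling leaves $\{b, a-b+d\} = \{-b, a+b+d\}$, so $d = -a$ because $2b \ne 0$. Swapping the coordinates of $\C^2$ preserves orientation, as does conjugating both of them. So $P_i$ and $P'_i$ are oriented diffeomorphic.
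\end{proof}

\section{$\rho$-invariants and products}
This section proves the rigidity half of Theorem \ref{thm:products}.

Let $X$ be an oriented product of aspherical 3-manifolds, of total dimension $m$, and set $\Lambda = \pi_1 X$. Suppose $T$ is an oriented Poincar\'e complex with a map $q: T \to X$ and a finite order character $\lambda$. Changing coefficients along $g \mapsto \lambda(g) q_*(g)$, its symmetric signature \cite{Ranicki:ATS} gives a class
$$\sigma(T, \lambda) \in L^{\dim T}(\C\Lambda) \otimes \Q.$$
This is invariant under homotopy equivalence and Poincar\'e bordism. If $T = T_1 \times S$, where $\lambda$ comes from $T_1$ and $q$ comes from $S$, then $\sigma(T, \lambda) = u \otimes \sigma(S,1)$, where $u \in L^{\dim T_1}(\C)$ is the $\lambda$-twisted signature of $T_1$.

The $L$-theoretic Farrell--Jones conjecture with coefficients holds for 3-manifold groups and passes to finite products \cite{BFL}. As $\Lambda$ is torsion-free, it follows that the assembly map $H_*(X; \mathbf L(\C)) \to L^*(\C\Lambda)$ is a rational isomorphism. Inverting it and collapsing $X$ to its top cell gives a homomorphism $\nu: L^{m+4}(\C\Lambda) \otimes \Q \to \Q$. For a closed oriented manifold $S \to X$ and $u \in L^{m+4-\dim S}(\C)$, it satisfies
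\begin{equation}\label{eq:nu}
\nu\big(u \otimes \sigma(S,1)\big) = \begin{cases} \sign(u) \deg(S \to X) & \dim S = m \\ 0 & \dim S < m. \end{cases}
\end{equation}

\begin{proposition}\label{prop:rigid}
Let $M$ and $N$ be 3-manifolds, let $Z$ and $Z'$ be closed connected orientable smooth manifolds, and let $h = (h_1, h_2): M \times Z \to N \times Z'$ be a homeomorphism. Suppose that
\begin{itemize}
\item $h_1$ is trivial on $\pi_1 Z$, and restricts to a homotopy equivalence $f: M \times \{z_0\} \to N$;
\item $Z$ admits a map of nonzero degree to a product $X$ of aspherical 3-manifolds.
\end{itemize}
Then $M \cong N$.
\end{proposition}
\begin{proof}
Choose orientations so that $f$ has degree one. Let $\lambda$ be a character of $\pi_1 N$ with finite image $C$, and write $\lambda$ for its pullback to $M$ as well. By Proposition \ref{prop:rho} it suffices to show that $\rho(M, \lambda) = \rho(N, \lambda)$.

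\smallskip
\emph{Step 1: two shears.} We factor $h$ in the manner of \cite{Pavesic}. The map $a(x,z) = (h_1(x,z), z)$ is a homotopy equivalence $M \times Z \to N \times Z$. If $\bar a$ is a homotopy inverse, the first component of $h \bar a$ is $\mathrm{pr}_N\, a \bar a$, which is homotopic to $\mathrm{pr}_N$. So $h$ is homotopic to $ba$, where $b(y,z) = (y, b_y(z))$. Each $b_y: Z \to Z'$ is a homotopy equivalence, because $b$ is.

We regard $b$ as a map from $N$ to a path component $\mathcal F$ of $\mathrm{Map}(Z,Z')$. Let $\widehat M$ and $\widehat N$ be the $C$-covers determined by $\lambda$. Since $h_1$ kills $\pi_1 Z$, it lifts to an equivariant map $\widehat M \times Z \to \widehat N$. We may therefore regard $a$ as a map from $Z$ to a path component $\mathcal E$ of the space of $C$-equivariant maps $\widehat M \to \widehat N$.

\smallskip
\emph{Step 2: a family of Poincar\'e complexes.} The space $BC$ is rationally acyclic. So for some $r > 0$ there are oriented bordisms
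\begin{align*}
W &\text{ from } r(M, 1) \text{ to } r(M, \lambda) \text{ over } BC, \\
W' &\text{ from } r(N, 1, b) \text{ to } r(N, \lambda, b) \text{ over } BC \times \mathcal F.
\end{align*}
Given a closed oriented manifold $S$ and a map $e: S \to \mathcal E$, form
$$T(S) = (W \times S) \cup -(W' \times S),$$
joining each of the $2r$ copies of $M \times S$ to the corresponding copy of $N \times S$ by the mapping cylinder of the homotopy equivalence $(x,s) \mapsto (e_s(x), s)$. This is an oriented Poincar\'e complex. The $C$-covers of the two halves glue together, using the equivariant maps $e_s$ at the ends labelled $\lambda$ and the trivializations at the other ends. So $\lambda$ is defined on $T(S)$. A map $S \to X$ gives a map $T(S) \to X$, and a bordism of $S$ gives a Poincar\'e bordism of $T(S)$. We obtain a homomorphism
$$\delta: \Omega_m(\mathcal E \times X) \to \Q, \qquad \delta(S) = \nu\big(\sigma(T(S), \lambda) - \sigma(T(S), 1)\big).$$

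We claim that
\begin{equation}\label{eq:delta}
\delta(S) = r \deg(S \to X) \big(\rho(N, \lambda) - \rho(M, \lambda)\big).
\end{equation}
Rationally, $\Omega_m(\mathcal E \times X)$ is spanned by products of manifolds $S_1 \to \mathcal E$ and $S_2 \to X$, and we have $T(S_1 \times S_2) = T(S_1) \times S_2$. If $\dim S_2 < m$, both sides of (\ref{eq:delta}) vanish, by (\ref{eq:nu}). Otherwise we may take $S_1$ to be a point, and (\ref{eq:nu}) gives
$$\delta(S) = \deg(S \to X)\big(\sign_\lambda T(\mathrm{pt}) - \sign T(\mathrm{pt})\big).$$
The claim now follows from Novikov additivity and (\ref{eq:APS}).

\smallskip
\emph{Step 3: one member of the family is a manifold.} Take $S = Z$, with the map to $\mathcal E$ given by $a$. By the choice of $W'$, the map $b$ extends to a homotopy equivalence of pairs $W' \times Z \to W' \times Z'$. Since $ba$ is homotopic to $h$, we have
$$T(Z) \simeq (W \times Z) \cup_h (W' \times Z'),$$
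and the right side is a closed topological manifold. Give it the orientation and the map to $BC \times X$ which come from $T(Z)$. Topological bordism of $BC \times X$ agrees rationally with that of $X$, so some multiple of this manifold is bordant to the same multiple equipped with the trivial map to $BC$. Hence $\sigma(T(Z), \lambda) = \sigma(T(Z), 1)$, and $\delta(Z) = 0$. As $Z \to X$ has nonzero degree, (\ref{eq:delta}) completes the proof.
\end{proof}

\section{Surgery obstructions of products}
We now prove Theorem \ref{thm:flex}. Everything in this section is smooth and oriented. A \emph{surgery problem} is a degree one normal map of compact manifolds which is a homotopy equivalence on the boundary. We write $L^h_*(G)$ and $L^s_*(G)$ for the 4-periodic obstruction groups of \cite{Wall}. In low dimensions, the obstruction of a surgery problem means that of its product with $\C P^2$.

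\subsection{Preliminaries}

\begin{definition}
For $g \in G$, the \textbf{Kervaire class} $\kappa(g) \in L^s_3(G)$ is the image of the nonzero element of $L^s_3(\Z) = \Z/2$ under the homomorphism $\Z \to G$ sending $1$ to $g$. We write $\kappa(G)$ for the subgroup generated by these classes.
\end{definition}

These classes are harmless. The Kervaire problem $(S^3 \times S^3) \setminus \mathrm{int}\, D^6 \to D^6$ is a diffeomorphism on the boundary, and its product with $S^1$ generates $L^s_7(\Z)$. Insert this product along a loop representing $g$ in a 7-dimensional product cobordism. We get a normal cobordism from the identity to itself with obstruction $\kappa(g)$. By stacking these, the obstruction of any 7-dimensional normal cobordism starting at the identity may be changed by any element of $\kappa(G)$ without changing its ends.

We need two standard calculations. In both, $K$ is a finite cyclic group.
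\begin{enumerate}[label=(L\arabic*)]
\item We have $L^s_1(K) = 0$ and $L^s_3(K) = \kappa(K)$. The latter group is zero if $|K|$ is odd, and otherwise is $\Z/2$, detected by the codimension one Arf invariant. The multisignature embeds $L^s_0(K)$ in the representation ring of $K$, and its image contains $4(\chi + \bar\chi)$ for every character $\chi$. See \cite{HT}, or the summary in \cite[Section 2]{MW}.
\item There is a splitting $L^s_n(K \times \Z) \cong L^s_n(K) \oplus L^h_{n-1}(K)$, in which the second coordinate is the obstruction along the codimension one submanifold dual to the factor $\Z$ \cite{Shaneson}. For $n = 3$, a form $y$ representing a class in $L^h_2(K)$ corresponds to the automorphism $t \oplus 1$ of the hyperbolic form $y \oplus -y$, where $t$ generates $\Z$ \cite{Ranicki:Laurent}.
\end{enumerate}

A 3-manifold has Euler characteristic zero, so the product of a homotopy equivalence with a 3-manifold is simple. Thus if a surgery problem $W$ has obstruction $x \in L^h_0(\pi)$, and $Z$ is a 3-manifold with a map to $BG$, then $W \times Z$ has an obstruction
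$$x \boxtimes [Z] \in L^s_3(\pi \times G).$$

\begin{lemma}\label{lem:pairing}
This defines a natural bilinear pairing $L^h_0(\pi) \times H_3(G) \to L^s_3(\pi \times G)$.
\end{lemma}
\begin{proof}
We use the description of $L$-groups as bordism groups of surgery problems \cite[Chapter 9]{Wall}; compare \cite{HRT}. The product is natural and additive under disjoint union in each variable. If $x = 0$, then $W$ has a null-bordism whose remaining boundary is a homotopy equivalence, and this equivalence becomes simple on multiplying by $Z$. If $[Z] = 0$ in $H_3(G) = \Omega_3(BG)$, then $Z = \partial V$ over $BG$. Taking connected sums with $\C P^2$ and $S^1 \times S^3$, we may assume $\chi(V) = 0$. Then $W \times V$ is a null-bordism of $W \times Z$ whose remaining boundary $\partial W \times V$ maps by a simple equivalence.
\end{proof}

\subsection{An arithmetic lemma}
The use of congruence subgroups to study $L_3$ of finite abelian groups goes back to Bass \cite{Bass}. We give a direct proof of the statement we need.

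\begin{lemma}\label{lem:arith}
Let $K$ be finite cyclic and $\Gamma$ finite. For every homomorphism $K \times \Z \to \Gamma$, the image of $L^s_3(K \times \Z)$ in $L^s_3(\Gamma)$ lies in $\kappa(\Gamma)$.
\end{lemma}
\begin{proof}
Replacing $\Gamma$ by the image, we may assume that $R = \Z\Gamma$ is commutative. Let $t \in \Gamma$ be the image of the generator of $\Z$. By (L1) and (L2), it is enough to consider the automorphism $t \oplus 1$ of $(y \oplus -y) \otimes R$, where $y$ is a nonsingular $(-1)$-quadratic form on a free $\Z K$-module. The Arf form over $\Z$ gives $\kappa(t)$, so we may assume that the augmentation of $y$ has Arf invariant zero. The augmentation also shows that $y$ has even rank $2k$; we take $k \ge 1$. Write $H$ for the hyperbolic plane.

First, $y$ is isometric to $H^k$ over the $\ell$-adic group ring $\Z_\ell K$, for every prime $\ell$. Nonsingular quadratic forms over this ring are classified by their reductions modulo the radical \cite{Wall:III}, and the quotient ring is a product of finite fields. A form of even rank is automatically hyperbolic over a pair of fields swapped by the involution, over a finite field with non-trivial involution, and over a field of odd characteristic with trivial involution, where it is symplectic. The only other factor is the augmentation $\mathbb F_2$, where we have assumed that the Arf invariant vanishes.

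Fix an isometry $y \oplus -y \cong H^{2k}$, and let $U$ be the isometry group of $H^{4k}$ over $R$. Let $a \in U$ act by $t$ on $y$ and by the identity on $-y \oplus H^{2k}$. Let $b \in U$ act by $t$ on the first $k$ hyperbolic planes and by the identity on the rest. By the previous paragraph, $a = cbc^{-1}$ over $\widehat R = \prod_\ell \Z_\ell \Gamma$, for an isometry $c$ of the first copy of $H^{2k}$. Extend $c$ by its inverse on the second copy, so that $\det c = 1$.

Let $G \subset U$ be the subgroup of elements with determinant one. The algebra $\Q\Gamma$ is a product of copies of $\Q$ and of cyclotomic fields with complex conjugation. So $G$ is an arithmetic subgroup of a product of groups $Sp_{8k}$ over $\Q$ and quasi-split groups $SU(4k,4k)$ over totally real fields. These are simply connected algebraic groups of rank at least two, whose groups of real points have infinite fundamental group. We use three known properties of such a group $G$.
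\begin{itemize}
\item The commutator subgroup $[G,G]$ has finite index, by Kazhdan's property (T).
\item Every finite index subgroup contains $\{g \in G : g \equiv 1 \bmod j\}$ for some integer $j>0$. That is, the congruence kernel is trivial: it is central by \cite{BMS,Raghunathan}, and the metaplectic kernel vanishes because of the real places \cite{PrR}.
\item $G$ is dense in the group of determinant one isometries over $\widehat R$, by strong approximation \cite[Theorem 7.12]{PlR}.
\end{itemize}
Choose $j$ for the subgroup $[G,G]$, and choose $c_0 \in G$ congruent to $c$ modulo $j$. The elements $ab^{-1}$ and $c_0 b c_0^{-1} b^{-1}$ lie in $G$ and are congruent modulo $j$. Therefore $ab^{-1} \in [U,U]$.

After stabilizing, a commutator $[g,g']$ equals $[g \oplus g^{-1} \oplus 1,\; g' \oplus 1 \oplus g'^{-1}]$. This is a commutator of simple automorphisms, so it is zero in $L^s_3(\Gamma)$. Thus $[a] = [b]$. Finally $[b] = 0$, since $b$ preserves the standard Lagrangian and acts on it with trivial Whitehead torsion.
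\end{proof}

\subsection{Products with spherical space forms}
Fix $C = \mu_p \subset S^1 \subset SU(2)$, and set $K_0 = C \cap \{\pm 1\}$. Let $\res: L^h_0(C) \to L^h_0(K_0)$ be the transfer, given by passing to the covering space for $K_0$.

We represent $x \in L^h_8(C)$ as follows. Let $\widetilde B = S^3 \times S^4$ and $B = (S^3/C) \times S^4$. By Wall realization, $x$ is the obstruction of a normal cobordism $W \to B \times I$ from the identity to a homotopy equivalence $B' \to B$. We write $\widetilde W$ for the induced $C$-cover.

\begin{lemma}\label{lem:cyclic}
If $G$ is finite cyclic, then $x \boxtimes z = 0$ for all $x \in L^h_0(C)$ and $z \in H_3(G)$.
\end{lemma}
\begin{proof}
The group $H_3(G)$ is generated by the total space $Y$ of the circle bundle over $S^2$ with Euler number $|G|$. The problem $W \times S^2$ has zero obstruction in $L^h_{10}(C)$, as one sees from $W \times D^3$. So it is normally bordant rel boundary to a homotopy equivalence, with some torsion $\tau \in \mathrm{Wh}(C)$. Pulling back the circle bundle, $W \times Y$ is normally bordant rel boundary to a homotopy equivalence whose torsion is the transfer of $\tau$ \cite{Anderson}.

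This transfer depends only on $\tau$. We may compute it by realizing $\tau$ with cells attached over $B \times I \times D^2$, which carries the whole fundamental group and over which the bundle is trivial. By the product formula, it is the image of $\chi(S^1)\tau = 0$.
\end{proof}

\begin{proposition}\label{prop:quaternion}
Let $Q \subset SU(2)$ be a generalized quaternion group, and suppose $x \in L^h_0(C)$ satisfies $\res x \in 2 \res L^h_0(C)$. Then $x \boxtimes z \in \kappa(C \times Q)$ for all $z \in H_3(Q)$.
\end{proposition}
\begin{proof}
The group $H_3(Q)$ is generated by $Y = Q \backslash SU(2)$. This has a lens space as a double cover, so $2[Y]$ comes from a cyclic subgroup, and $2x' \boxtimes [Y] = 0$ for all $x'$ by Lemma \ref{lem:cyclic}. We may therefore assume that $\res x = 0$.

\smallskip
\emph{Step 1: twisting the product.} For a compact manifold $A$ with a circle action, let $\mathcal W(A)$ denote the normal map
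$$\widetilde W \times_C A \to (\widetilde B \times_C A) \times I$$
obtained by pulling $W$ back over the bundle $\widetilde B \times_C A \to B$. The group $SU(2)$ acts on $Y$ by right translations. The principal bundle $\widetilde B \times_C SU(2)$ is trivial, because it is pulled back from $S^3/C$ and $BSU(2)$ is 3-connected. So $\widetilde B \times_C Y$ is a trivial smooth bundle over $B$, and $\mathcal W(Y)$ is isomorphic to the product problem $W \times Y$. Our task is to show that its obstruction is a sum of Kervaire classes.

The circle acts on $Y$ with finite stabilizers, which equal $\{\pm 1\}$ away from three exceptional orbits. Let $A_1, A_2, A_3$ be invariant tubular neighborhoods of these orbits. Their complement is equivariantly diffeomorphic to $O \times F$, where $O = S^1/\{\pm 1\}$ and $F$ is a pair of pants with trivial action.

For any orbit $S^1/\mu_n$, the space $\widetilde B \times_C (S^1/\mu_n)$ fibers over the circle $(S^1/\mu_n)/C$. The fiber is $\widetilde B/K$, where $K = C \cap \mu_n$, and the monodromy is a deck transformation. As $C$ is abelian, the fundamental group is $K \times \Z$. In particular,
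$$\pi_1(\widetilde B \times_C O) \cong K_0 \times \Z, \qquad \pi_1(\widetilde B \times_C A_i) \cong K_i \times \Z$$
for some finite cyclic groups $K_i$. Moreover, if $A$ is any of $O$, $O \times F$, $A_i$ or $\partial A_i$, then the homotopy equivalences at the two ends of $\mathcal W(A)$ are fiberwise equivalences of bundles over a circle. They are therefore simple, by the sum formula applied to a decomposition of that circle into two arcs.

\smallskip
\emph{Step 2: surgery over the regular orbits.} The obstruction of $\mathcal W(O)$ lies in
$$L^s_9(K_0 \times \Z) \cong L^s_9(K_0) \oplus L^h_8(K_0).$$
The first summand is zero by (L1). By (L2), the second coordinate is the obstruction of the fiber $\widetilde W/K_0$, which is $\res x = 0$. So there is a normal bordism $V$ rel boundary from $\mathcal W(O)$ to a simple homotopy equivalence $\mathcal W'$.

Use $V \times F$ to replace $\mathcal W(O) \times F \subset \mathcal W(Y)$ by $(\mathcal W' \times F) \cup (V \times \partial F)$. This does not change the obstruction. Using collars, we count the three components of $V \times \partial F$ as part of the pieces lying over the $A_i$. The new problem is the union of a simple homotopy equivalence and three surgery problems with targets $(\widetilde B \times_C A_i) \times I$, each a simple equivalence on its boundary.

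\smallskip
\emph{Step 3: the exceptional orbits.} By additivity of surgery obstructions, $x \boxtimes [Y]$ is a sum of three classes, in the images of the maps
$$L^s_{11}(K_i \times \Z) \to L^s_{11}(C \times Q)$$
induced by inclusion. These lie in $\kappa(C \times Q)$ by Lemma \ref{lem:arith}.
\end{proof}

\subsection{Changing a lens space summand}
The divisibility hypothesis in Proposition \ref{prop:quaternion} is provided by Rokhlin's theorem.

\begin{lemma}\label{lem:normal}
Let $f: L' \to L$ be a degree one homotopy equivalence of lens spaces with fundamental group $C$. After a homotopy, $f$ is normally cobordant to the identity by a cobordism which is a product over a ball in $L$. The obstruction $x \in L^h_4(C)$ of this cobordism satisfies $\res x \in 2\res L^h_0(C)$.
\end{lemma}
\begin{proof}
As $f$ has degree one, we may homotope it to be a diffeomorphism over a ball. Its normal invariant relative to this ball lies in $[L, G/O] = H^2(L; \Z/2)$. For odd $p$ this group is zero. For even $p$, its nonzero element has nonzero Arf invariant along a surface dual to the generator of $H^1(L;\Z/2)$, and so has nonzero surgery obstruction in $L_3(\Z/2)$ \cite[Chapter 13B]{Wall}. This is impossible for a homotopy equivalence, so the cobordism exists.

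Pass to the cover for $K_0$. One end is the identity, and the other is a degree one self-equivalence of $S^3$ or $\R P^3$, hence is homotopic to a diffeomorphism. Gluing the ends gives a degree one normal map from a closed smooth 4-manifold to $(S^3/K_0) \times S^1$. The bundle over the target is a reduction of its Spivak fibration, so it has $w_2 = 0$. Thus the domain is spin, and its signature is $16e$ for some integer $e$. Twisted and untwisted signatures of a closed manifold agree. By Novikov additivity, the multisignature of $\res x$ is therefore $16e$ times the regular representation of $K_0$.

Let $\chi$ be a faithful character of $C$. By (L1), there is a class $x_1$ whose multisignature is $8$ if $p$ is odd, and is $8 + 4(\chi + \bar\chi)$ if $p$ is even. In both cases this restricts to $8$ times the regular representation of $K_0$. Since $\mathrm{Wh}(K_0) = 0$, the group $L^h_0(K_0) = L^s_0(K_0)$ is detected by the multisignature. So $\res x = 2e \res x_1$.
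\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flex}]
By Lemma \ref{lem:summands}, we can pass from $M$ to $N$ by changing one lens space summand at a time. So suppose $M = L \# P$ and $N = L' \# P$, and that $f: L' \to L$ is a degree one homotopy equivalence. Extend the cobordism of Lemma \ref{lem:normal} by a product over $P$. This gives a normal cobordism from the identity of $M$ to the homotopy equivalence $f \# \mathrm{id}: N \to M$, whose obstruction is the image of $x$. Its product with $Z$ is a 7-dimensional normal cobordism from the identity of $M \times Z$ to a simple equivalence $N \times Z \to M \times Z$. The obstruction $\theta \in L^s_7(\pi_1 M \times \pi_1 Z)$ of the product is the image of $x \boxtimes [Z]$.

The group $\pi_1 Z$ is a free product of copies of $\Z$ and of finite groups acting freely on $S^3$. So $H_3(\pi_1 Z)$ is generated by classes from the Sylow subgroups of these finite groups, which are cyclic or generalized quaternion. By Lemmas \ref{lem:pairing} and \ref{lem:cyclic} and Proposition \ref{prop:quaternion}, $\theta$ is a sum of Kervaire classes. We may therefore modify the cobordism so that $\theta = 0$, and perform surgery to obtain an $s$-cobordism from $M \times Z$ to $N \times Z$. The $s$-cobordism theorem gives the diffeomorphism.
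\end{proof}

\section{Products and squares of 3-manifolds}

\begin{proof}[Proof of Theorem \ref{thm:products}]
Clearly (b) implies (a). Given (a), reorder the factors as in Lemma \ref{lem:factors}, so that $M_i \simeq N_i$. Suppose that each $M_j$ with $j \ne i$ has an aspherical summand $X_j$. Collapsing the other summands gives a degree one map from $Z = \prod_{j \ne i} M_j$ to $\prod_{j \ne i} X_j$. Proposition \ref{prop:rigid} then gives $M_i \cong N_i$, which proves (c).

Given (c), we replace $M_i$ by $N_i$ for one index $i$ at a time. If $M_i \not\cong N_i$, then for some $j \ne i$ the manifold $M_j$ has no aspherical summand, and by Lemma \ref{lem:summands} neither does $N_j$. Applying Theorem \ref{thm:flex} with $Z$ the current $j$th factor shows that the replacement does not change the diffeomorphism type of the product. This proves (b).
\end{proof}

It remains to treat prime manifolds. Apart from lens spaces, this is a matter of group theory.

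\begin{proposition}\label{prop:aspherical}
Let $M$ and $N$ be aspherical 3-manifolds whose squares have isomorphic fundamental groups. Then either $M \cong N$, or condition (ii) of Theorem \ref{thm:squares} holds.
\end{proposition}
\begin{proof}
Write $\pi = \pi_1 M$ and $\pi' = \pi_1 N$. If $\pi$ is a non-trivial direct product, then one factor is $\Z$ \cite[Chapter 11]{Hempel}. So if $\pi$ has trivial center it is atomic, and Lemma \ref{lem:atomic} gives $\pi \cong \pi'$, hence $M \cong N$.

Otherwise both groups have non-trivial center, and both manifolds are Seifert fibered \cite{AFW}. If one is $T^3$, then both groups are abelian and the other is $T^3$ as well. In the remaining cases each center is infinite cyclic, generated by the regular fiber of a Seifert fibration over an orientable Euclidean or hyperbolic orbifold. Let $\Delta$ and $\Delta'$ be the orbifold groups, and let $e \in H^2(\Delta;\Z)$ and $e' \in H^2(\Delta';\Z)$ be the classes of the central extensions $\pi$ and $\pi'$. Our isomorphism induces a matrix $(a_{ij}) \in GL_2(\Z)$ on centers, and an isomorphism $\Delta \times \Delta \to \Delta' \times \Delta'$.

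If $\Delta \cong \Z^2$, then $\Delta' \cong \Z^2$. Both manifolds are then circle bundles over the torus, and they are diffeomorphic because they have the same first homology. Any other $\Delta$ is atomic. Indeed, in the hyperbolic case non-trivial elements have cyclic centralizers. In the Euclidean case every non-trivial normal subgroup contains a nonzero translation, whose centralizer is the translation subgroup.

By Lemma \ref{lem:atomic}, we may now assume that the isomorphism of orbifold groups is a product $\alpha_1 \times \alpha_2$. Comparing extension classes gives
$$\mathrm{pr}_i^* \alpha_i^* e' = a_{i1}\, \mathrm{pr}_1^* e + a_{i2}\, \mathrm{pr}_2^* e \in H^2(\Delta \times \Delta;\Z).$$
Restricting to the two factors, we find $\alpha_i^* e' = a_{ii} e$ and $a_{12} e = a_{21} e = 0$. If $e$ has infinite order, then the matrix is diagonal, so $\alpha_1^* e' = \pm e$ and $\pi \cong \pi'$.

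Suppose $e$ has finite order $d$, so that $a_{11} a_{22} \equiv \pm 1 \bmod d$. Write $\pi(u)$ for the extension with class $ue$. Since $\pi(u) \cong \pi(-u)$, we have $\pi' \cong \pi(k) \cong \pi(\ell)$ for some $k, \ell$ with $k\ell \equiv 1 \bmod d$. The class $e$ is the Bockstein of a surjection $\omega: \Delta \to \frac 1d \Z/\Z$, and so
$$\pi(u) \cong \{(g, s) \in \Delta \times \tfrac 1d \Z \;:\; s \equiv u\,\omega(g) \bmod \Z\}.$$
The group $\ker \omega$ embeds in $\pi$, so it is torsion-free. It is thus the fundamental group of a closed orientable surface covering the orbifold. Let $\varphi$ be the deck transformation corresponding to $1/d$, which has order $d$. If $uv \equiv 1 \bmod d$, then projection to $s$ exhibits $\pi(u)$ as $\ker\omega \rtimes \Z = \pi_1 T(\varphi^v)$. Hence $M \cong T(\varphi)$ and $N \cong T(\varphi^\ell) \cong T(\varphi^k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:squares}]
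Suppose the squares are homeomorphic. If $M$ is composite, then $\pi_1 M \cong \pi_1 N$ by Lemma \ref{lem:atomic}, so $N$ is composite too. Theorem \ref{thm:products} then gives $M \cong N$ or (iii). If $M$ is aspherical, so is $N$, and Proposition \ref{prop:aspherical} applies. Otherwise $\pi_1 M$ is finite or infinite cyclic, and $\pi_1 M \cong \pi_1 N$ by the Krull--Remak--Schmidt theorem or the classification of finitely generated abelian groups. So $M \cong N$ or (i) holds.

Conversely, the squares are diffeomorphic in case (i) by \cite[Theorem A]{KS:squares}, and in case (iii) by Theorem \ref{thm:products}. In case (ii), let $\Sigma$ be the surface. Then $T(\varphi) \times T(\varphi)$ is the flat $(\Sigma \times \Sigma)$-bundle over $T^2$ with monodromy $(i,j) \mapsto \varphi^i \times \varphi^j$. Choose a matrix in $SL_2(\Z)$ congruent to $\mathrm{diag}(k, \ell)$ modulo $d$. Pulling the bundle back along the corresponding diffeomorphism of $T^2$ gives $T(\varphi^k) \times T(\varphi^\ell) \cong N \times N$.
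\end{proof}

\section{Questions}
Orientability was used throughout, both in the prime decomposition and in the signature arguments.

\begin{question}
When do two closed non-orientable 3-manifolds have homeomorphic squares?
\end{question}

Lemma \ref{lem:atomic} fails for groups with center, and this is the source of the examples in (i) and (ii). When the factors are allowed to differ, the centers of lens spaces and of Seifert manifolds can interact in more ways.

\begin{question}
What is the analogue of Theorem \ref{thm:products} for products with some prime factors? Are homeomorphic products of 3-manifolds always diffeomorphic?
\end{question}

Finally, Proposition \ref{prop:quaternion} proves only as much as we needed.

\begin{question}
Does the pairing $L^h_0(C) \times H_3(G) \to L^s_3(C \times G)$ vanish for every finite cyclic group $C$ and every finite group $G$?
\end{question}

\end{document}
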